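\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{motivation}{Motivation}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\done}[1]{\hfill$\square$\,#1\medskip}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}

\title{Semi-Cohen versus openly generated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a semi-Cohen algebra of uniform density $\aleph_2$ with no complete embedding into the regular open algebra of an openly generated compact space, or even of a continuous image of one. A second construction gives a complete subalgebra of the Cohen algebra $\C(\aleph_2)$ which is not isomorphic to any such regular open algebra. This strengthens theorems of Zapletal, of Balcar, Jech and Zapletal, and of Koppelberg and Shelah, and answers questions of Heindorf and Shapiro, of Valov, and of B\k{a}k and Kucharski.
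\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Cohen algebra $\C(\kappa)=RO(2^\kappa)$ is assembled from countable pieces, each of which lies regularly inside it. Fuchino and Jech turned this feature into a definition.

\begin{definition}
A Boolean algebra $B$ is \emph{semi-Cohen} if its countable regular subalgebras contain a closed unbounded subset of $[B]^{\aleph_0}$.
\end{definition}

The property passes to complete subalgebras, and in uniform density $\aleph_0$ or $\aleph_1$ it characterizes the Cohen algebra \cite[Theorems 4.1 and 4.2]{BJZ}. From $\aleph_2$ on it does not. Koppelberg and Shelah \cite{KS} found, for each $\kappa\geq\aleph_2$, a complete subalgebra of $\C(\kappa)$ of uniform density $\kappa$ which is not Cohen. Zapletal \cite{Z} found a semi-Cohen algebra of uniform density $\mathfrak c^+$ with no complete embedding into a Cohen algebra, and Balcar, Jech and Zapletal \cite[Theorem 5.2]{BJZ} lowered this density to $\aleph_2$. A representation of semi-Cohen algebras must therefore use more spaces than the Cantor cubes. The natural candidates are due to Shchepin \cite{S}.

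\begin{definition}
A compact space is \emph{openly generated} if it is the limit of an inverse system $\langle X_\sigma:\sigma\in\Sigma\rangle$ of compact metrizable spaces with open surjective bonding maps, such that every countable chain in $\Sigma$ has a supremum $\sigma$ and $X_\sigma$ is the limit along that chain. We write $\K$ for the class of Hausdorff continuous images of openly generated compact spaces.
\end{definition}

Openly generated compacta are also called $\varkappa$-metrizable. They include the Cantor cubes, the Dugundji spaces and the compact groups. The zero-dimensional ones are the Stone spaces of the rc-filtered algebras, that is, of the algebras with the Freese--Nation property \cite{HS}. For a compact space $X$, the algebra $RO(X)$ is semi-Cohen iff $X$ is \emph{skeletally generated} (combine \cite{DKZ}, \cite{KP} and \cite[Theorem 4.3]{BJZ}). By a theorem of Shapiro, this is so for every $X\in\K$; see \cite{V1}. The converse was asked by Heindorf and Shapiro for zero-dimensional $X$, and by Valov in general.

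\begin{question}[{\cite[p.~140]{HS}, \cite[Question 1.1]{V2}}]
Is every complete semi-Cohen algebra isomorphic to $RO(X)$ for some openly generated compact $X$?
\end{question}

B\k{a}k and Kucharski proposed another description. A space has the \emph{$\pi$-FNS property} if it has a $\pi$-base $\mathcal B$ and a map $s:\mathcal B\to[\mathcal B]^{<\aleph_0}$ such that any two disjoint sets $U,O\in\mathcal B$ are contained in two disjoint members of $s(U)\cap s(O)$. Compact spaces with this property are skeletally generated \cite{BK}.

\begin{question}[{\cite[Question 2]{BK}}]
Does every skeletally generated space have the $\pi$-FNS property?
\end{question}

In the spirit of \cite{Z}, one can weaken both questions by asking only for an embedding.

\begin{question}
Does every semi-Cohen algebra embed completely into $RO(Y)$ for a space $Y$ which belongs to $\K$ or has the $\pi$-FNS property?
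\end{question}

We answer all three questions negatively, in ZFC and at the least possible density. The first section gives a counterexample to Question 3 in every uniform density $\kappa\geq\aleph_2$. Its Stone space is a counterexample to Question 2. Since $2^\lambda\in\K$ for all $\lambda$, the result contains the nonembedding theorems of \cite{Z} and \cite{BJZ}. The second section shows that Question 1 fails already for complete subalgebras of $\C(\kappa)$, which strengthens the theorem of \cite{KS}. The short third section gives an openly generated compactum whose regular open algebra embeds into no Cohen algebra. Thus Theorem 1 excludes strictly more algebras than the earlier theorems do.

Some ingredients are borrowed. Counting types to find two interchangeable coordinates, as we do under CH in Claim 1, is the idea of \cite[Lemma 4]{Z} and goes back to Kunen. The projection in Lemma 6 is modelled on \cite[Lemma 7]{Z}. The third example combines almost disjoint coding with the homogeneous-set posets of Galvin \cite{G}.

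For general background see \cite{J}. Compact spaces are Hausdorff, stronger conditions are smaller, $B^+=B\setminus\{0\}$, and $\theta$ is a sufficiently large regular cardinal. A subalgebra $A\subset B$ is regular iff for every $b\in B^+$ there is $a\in A^+$ such that all elements of $A^+$ below $a$ meet $b$. Given a countably indexed family $\vec a=\langle a_i\rangle_i$ of open sets, the \emph{trace} of an open set $U$ is $\tr(U)=\{i:a_i\cap U\neq\emptyset\}$. In a Boolean algebra we likewise put $\tr(b)=\{i:a_i\cdot b\neq0\}$.

\section{The first example}

We begin with Question 3.

\begin{theorem}
Let $\kappa\geq\aleph_2$. There is a semi-Cohen algebra of uniform density $\kappa$ which cannot be completely embedded into $RO(Y)$ if $Y\in\K$ or if $Y$ has the $\pi$-FNS property.
\end{theorem}

\pf Everything we need to know about $\K$, here and in the next section, is in the following lemma.

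\begin{lemma}
Let $Y\in\K$ and let $\vec a=\langle a_i:i\in\omega\rangle$ be open subsets of $Y$. There is a countable $\mathcal S\subset\mathcal P(\omega)$ such that, whenever $U_0,U_1$ are open and $\overline{U_0}\subset U_1$, some $S\in\mathcal S$ satisfies $\tr(U_0)\subset S\subset\tr(U_1)$.
\end{lemma}

\pf Let $f:X\to Y$ be a continuous surjection, where $X$ is the limit of a system as in Definition 2. The limit projections $p_\tau:X\to X_\tau$ are open surjections, because the bonding maps are. Take a countable $M\prec H_\theta$ containing the system, $f$ and $\vec a$, and put $\mathcal S=\mathcal P(\omega)\cap M$.

Let $\sigma$ be the supremum of a cofinal chain in $\Sigma\cap M$. By a \emph{cylinder} we mean a set $p_\tau^{-1}(O)$, where $\tau\in\Sigma\cap M$ and $O\in M$ is open in $X_\tau$. Cylinders belong to $M$, are closed under finite unions, and are unions of fibers of $p_\sigma$. Their images under $p_\sigma$ form a base of $X_\sigma$.

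Suppose $\overline{U_0}\subset U_1$. The compact set $p_\sigma(f^{-1}\overline{U_0})$ lies in the open set $p_\sigma(f^{-1}U_1)$. So there is a cylinder $W$ with
\[
f^{-1}U_0\subset W\subset p_\sigma^{-1}p_\sigma(f^{-1}U_1).
\]
The set $S=\{i:W\cap f^{-1}a_i\neq\emptyset\}$ belongs to $M$, and it contains $\tr(U_0)$ as $f$ is onto. If $i\in S$, then by elementarity $W\cap f^{-1}a_i$ contains a nonempty cylinder, and hence a whole fiber of $p_\sigma$. Every fiber inside $W$ meets $f^{-1}U_1$. So $i\in\tr(U_1)$. \done{L1}

The two kinds of spaces in the Theorem can now be treated together.

\begin{definition}
A complete Boolean algebra $C$ is \emph{tame} if one can assign to each $b\in C^+$ a sequence $0<b_0\leq b_1\leq\dots\leq b$ so that the following holds. For every $\vec a\in C^\omega$ there is a countable $\mathcal S\subset\mathcal P(\omega)$ such that, for all $b\in C^+$ and $n\in\omega$, some $S\in\mathcal S$ satisfies $\tr(b_n)\subset S\subset\tr(b_{n+1})$.
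\end{definition}

\begin{lemma}
If $Y\in\K$ or $Y$ has the $\pi$-FNS property, then $RO(Y)$ is tame.
\end{lemma}

\pf Let $Y\in\K$. Given $b$, take a continuous $g:Y\to[0,1]$ which vanishes off $b$ and attains the value $1$. Let $b_n$ be the interior of $\{g\geq1/(n+2)\}$. Then $\overline{b_n}\subset b_{n+1}$, and Lemma 1 applies.

Now let $\mathcal B$ and $s$ witness the $\pi$-FNS property. Given $b$, pick a nonempty $U\in\mathcal B$ inside $b$ and let every $b_n$ be the interior of $\overline U$, so that $\tr(b_n)=\tr(U)$. Given $\vec a$, take a countable $M\prec H_\theta$ containing $Y,\mathcal B,s,\vec a$. It suffices to show that $\tr(U)\in M$ for every $U\in\mathcal B$. Let $W$ be the intersection of those members of $s(U)\cap M$ which contain $U$, or $W=Y$ if there are none. Then $U\subset W\in M$. If $a_i$ meets $W$, choose a nonempty $O\in\mathcal B\cap M$ inside $a_i\cap W$. Were $O$ disjoint from $U$, some member of $s(U)\cap s(O)\subset M$ would contain $U$ and miss $O$, contrary to $O\subset W$. Thus $\tr(U)=\tr(W)\in M$. \done{L2}

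Our algebra will add a graph on $\omega_2$ whose edges are labelled by ground model reals. Let $T=\{(\alpha,\beta):\alpha<\beta<\omega_2\}$.

\begin{lemma}
There is a function $r:T\to2^\omega$ such that
\begin{enumerate}
\item $r(\alpha,\beta)\neq r(\alpha',\beta)$ whenever $\alpha<\alpha'<\beta$;
\item for $\beta'<\beta<\omega_2$, the set $\{\alpha<\beta':r(\alpha,\beta')=r(\alpha,\beta)\}$ is countable;
\item if CH fails, then $r$ is one-to-one.
\end{enumerate}
\end{lemma}

\pf If CH fails, any one-to-one function works. Otherwise we use recursion on $\beta$. Enumerate $\beta$ without repetition as $\{\gamma_i:i<|\beta|\}$. Choose $r(\gamma_i,\beta)$ different from all reals $r(\gamma_j,\beta)$ and $r(\gamma_i,\gamma_j)$ with $j<i$, as far as they are defined. There are only countably many of these. Then (1) holds, and if $\beta'=\gamma_j$, the set in (2) is contained in $\{\gamma_i:i<j\}$. \done{L3}

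Fix such an $r$. Call $I\subset\kappa$ \emph{closed} if it includes the set in (2) whenever $\beta'<\beta$ both belong to $I\cap\omega_2$. Write $T(I)=T\cap(I\times I)$.

Let $Z$ be the Banach space of continuous real functions on $2^\omega$. Let $L$ be the product of the open intervals $(-2^{-|s|},2^{-|s|})$ over all $s\in2^{<\omega}$. Both spaces are separable and metrizable. For $x\in L$ and $t\in2^\omega$ put $\hat x(t)=\sum_{k\in\omega}x(t\res k)$. This is continuous in $x$, and
\[
|\hat x(t)|\leq2,\qquad |\hat x(t)-\hat x(t')|\leq2^{1-m}\quad\text{if }t\res m=t'\res m.\tag{$*$}
\]

\begin{definition}
For $I\subset\kappa$, let $\Omega(I)$ be the set of all tuples
\[
\bigl(z,\langle x_\gamma:\gamma\in I\rangle,\langle y_\gamma:\gamma\in I\rangle,E\bigr)\in Z\times L^I\times L^I\times\mathcal P(T(I))
\]
such that
\[
\hat x_\alpha(r(\alpha,\beta))-\hat y_\beta(r(\alpha,\beta))=z(r(\alpha,\beta))\qquad\text{for all }(\alpha,\beta)\in E.
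\]
It carries the topology inherited from the product, with $\mathcal P(T(I))$ identified with $2^{T(I)}$. Put $\Omega=\Omega(\kappa)$ and $B=RO(\Omega)$, and let $\pi_I:\Omega\to\Omega(I)$ be the restriction map.
\end{definition}

We fix countable bases of $Z$ and $L$ and use them to form the basic open subsets of $\Omega(I)$. A basic open set has a finite \emph{support} $F$: it constrains only $z$, the set $E\cap T(F)$, and the coordinates $x_\gamma,y_\gamma$ for $\gamma\in F$.

\begin{lemma}\leavevmode
\begin{enumerate}
\item If $I$ is closed, then $\pi_I$ is an open continuous surjection.
\item $B$ is semi-Cohen.
\item $B$ has uniform density $\kappa$.
\end{enumerate}
\end{lemma}

\pf For (1), continuity is clear, and any point of $\Omega(I)$ extends by zero coordinates and no new edges. Let $O\subset\Omega$ be basic open with support $F$, and let $w=(z,x,y,E)\in O$. We show that $\pi_I(O)$ is a neighborhood of $\pi_I(w)$. Put $E_0=E\cap T(F)$, and choose $k$ so that distinct reals in $r[T(F)]$ have distinct restrictions to $k$.

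The points $w'=(z',x',y',E')\in\Omega(I)$ with $E'\cap T(F)=E_0\cap T(I)$ form a neighborhood of $\pi_I(w)$. We extend each such $w'$ to a tuple $w''$ on $\kappa$ with edge set $E'\cup E_0$. The coordinates outside $I\cup F$ are zero. For $\gamma\in F\setminus I$ we start from $x_\gamma,y_\gamma$ and correct them in two steps.

First, for each $(\alpha,\beta)\in E_0$ with $\alpha\notin I$ and $\beta\in I$, change the entry $x_\alpha(r(\alpha,\beta)\res k)$ so that the equation of this edge holds. As $I$ is closed and $\alpha\notin I$, the reals $r(\alpha,\beta)$ for $\beta\in I$ are distinct. By the choice of $k$, these corrections do not disturb each other. Second, for each $(\alpha,\beta)\in E_0$ with $\beta\notin I$, change $y_\beta(r(\alpha,\beta)\res k)$ so that the equation of this edge holds. By Lemma 3(1) these corrections do not disturb each other either, and they do not affect the edges treated in the first step. The remaining edges are in $E'$, so all the equations now hold.

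The finitely many corrections depend continuously on $w'$ and vanish at $w'=\pi_I(w)$. If $w'$ is close enough to $\pi_I(w)$, the corrected entries therefore stay in their intervals and $w''\in O$. This proves (1).

For (2), let $M\prec H_\theta$ be countable and contain $\kappa$, $r$ and the fixed bases. We show that $B\cap M$ is regular in $B$. The set $I=M\cap\kappa$ is closed. Given $b\in B^+$, use (1) to find a nonempty basic open $O\subset\pi_I^{-1}\pi_I(b)$ with support in $I$. Then $O\in M$. Let $a\in B\cap M$ be the interior of $\overline O$. If $a'\in B^+\cap M$ and $a'\leq a$, then by elementarity $a'\cap O$ contains a nonempty basic open set with support in $I$. That set contains a whole fiber of $\pi_I$, and this fiber meets $b$. So $a'$ meets $b$, as required.

For (3), note that there are $\kappa$ basic open sets. Let $O$ be a nonempty one, and let $\mathcal D$ be a family of fewer than $\kappa$ nonempty ones. Take $\gamma$ outside the supports of all these sets. After deleting the edges at $\gamma$ from a point of $\Omega$, we may change $x_\gamma$ freely. Hence $O$ meets $\{x_\gamma(\emptyset)>0\}$, while every member of $\mathcal D$ meets $\{x_\gamma(\emptyset)<0\}$. So $\mathcal D$ is not dense below $O$. \done{L4}

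\begin{lemma}
$B$ cannot be completely embedded into a tame algebra.
\end{lemma}

\begin{motivation}
An edge says that, at its label, $z$ agrees with a difference of two Lipschitz functions. Tameness lets us pass the largest possible values of these functions from one edge to the next. We do this around a cycle of edges with nearly equal labels. The Lipschitz functions hardly distinguish the labels, but the generic function $z$ does. So each turn around the cycle increases a bounded quantity by a fixed amount.
\end{motivation}

\pf Suppose that $B$ is a complete subalgebra of a tame algebra $C$. If a statement $\varphi$ defines an open subset of $\Omega$, let $\|\varphi\|\in B$ be the interior of its closure. This operation turns finite intersections into products and arbitrary unions into sums, and the sums are the same in $B$ and in $C$.

Let $\langle O_i:i\in\omega\rangle$ be a base of $Z\times L$ consisting of nonempty sets. For $\gamma<\omega_2$ and $b\in C$ put
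\[
\tr^x_\gamma(b)=\{i:b\cdot\|(z,x_\gamma)\in O_i\|\neq0\},\qquad
\tr^y_\gamma(b)=\{i:b\cdot\|(z,y_\gamma)\in O_i\|\neq0\}.
\]
Let $\vec S^x_\gamma=\langle S^x_{\gamma,j}:j\in\omega\rangle$ and $\vec S^y_\gamma=\langle S^y_{\gamma,j}:j\in\omega\rangle$ enumerate the countable families that Definition 3 provides for these two traces.

Fix $e=(\alpha,\beta)\in T$. The element $\|e\in E\|$ is nonzero, since the zero functions satisfy every equation. Let $\langle b^e_n:n\in\omega\rangle$ be the sequence assigned to it, and put $\Phi^e_n=\tr^x_\alpha(b^e_n)$ and $\Psi^e_n=\tr^y_\beta(b^e_n)$. Choose integers $i(e,n)$ and $j(e,n)$ with
\[
\Phi^e_n\subset S^x_{\alpha,i(e,n)}\subset\Phi^e_{n+1},\qquad
\Psi^e_n\subset S^y_{\beta,j(e,n)}\subset\Psi^e_{n+1}.
\]
Consider the open sets $u\subset Z$ with $b^e_0\cdot\|z\in u\|=0$. Their union is not dense in $Z$. Otherwise, as $\pi_\emptyset:\Omega\to Z$ is open, the corresponding elements $\|z\in u\|$ would sum to $1$. So there are a locally constant, rational-valued $z_e\in Z$ and an integer $k_e\geq1$ such that
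\[
b^e_0\cdot\|z\in u\|\neq0\quad\text{for all nonempty open }u\subset\{z:\sup|z-z_e|<2/k_e\}.\tag{$**$}
\]
Choose $m_e$ so that $z_e(t)$ depends only on $t\res m_e$, and $2^{1-m_e}\leq1/(16k_e)$. The \emph{color} of $e$ is the tuple
\[
\bigl(z_e,\ k_e,\ m_e,\ r(e)\res m_e,\ \langle i(e,n),j(e,n):n<36k_e\rangle\bigr).
\]
There are countably many colors.

\begin{claim}
There are $e_0,e_1,e_2,e_3\in T$ of one color, not necessarily distinct, such that $r(e_0)\notin\{r(e_1),r(e_2),r(e_3)\}$ and, for all $n<36k_{e_0}$,
\[
\Phi^{e_0}_n\subset\Phi^{e_1}_{n+1},\qquad
\Psi^{e_1}_n\subset\Psi^{e_2}_{n+1},\qquad
\Phi^{e_2}_n\subset\Phi^{e_3}_{n+1},\qquad
\Psi^{e_3}_n\subset\Psi^{e_0}_{n+1}.
\]
\end{claim}

\noindent\emph{Proof of the Claim.} Suppose that $e=(\alpha,\beta)$ and $e'=(\alpha',\beta')$ have the same color and $n<36k_e$. If $\vec S^x_\alpha=\vec S^x_{\alpha'}$, in particular if $\alpha=\alpha'$, then $\Phi^e_n\subset\Phi^{e'}_{n+1}$. If $\beta=\beta'$, then $\Psi^e_n\subset\Psi^{e'}_{n+1}$.

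Assume first that CH fails. For each $\beta\in\omega_2\setminus\omega_1$ choose $\alpha<\alpha'<\omega_1$ such that $(\alpha,\beta)$ and $(\alpha',\beta)$ have the same color. Two distinct ordinals $\beta,\beta'$ yield the same $\alpha$, the same $\alpha'$ and the same color. Take
\[
e_0=(\alpha,\beta),\quad e_1=(\alpha,\beta'),\quad e_2=(\alpha',\beta'),\quad e_3=(\alpha',\beta).
\]
Their labels are distinct by Lemma 3(3).

Now assume CH. There are only $\aleph_1$ sequences of subsets of $\omega$, so $\aleph_2$ ordinals $\alpha$ share the same $\vec S^x_\alpha$. Take $\beta<\omega_2$ above uncountably many of them. Among those, find $\alpha\neq\alpha'$ such that $(\alpha,\beta)$ and $(\alpha',\beta)$ have the same color. Take $e_0=(\alpha,\beta)$ and $e_1=e_2=e_3=(\alpha',\beta)$. Then $r(e_0)\neq r(e_1)$ by Lemma 3(1). \done{C1}

Let $z_*,k,m$ be the common values of $z_{e_l},k_{e_l},m_{e_l}$ for $l<4$. Put $t_l=r(e_l)$ and $\varepsilon=1/(16k)$. The reals $t_l$ have the same restriction to $m$, so $z_*$ takes the same value $c$ at all of them. Choose a clopen $N\subset2^\omega$ containing $t_0$ and none of $t_1,t_2,t_3$. Let $u\subset Z$ be the open ball of radius $\varepsilon$ around $z_*+\frac1k\chi_N$. Then $(**)$ applies to $u$ for each $e_l$. Moreover, every $z\in u$ satisfies $|z(t_l)-c_l|<\varepsilon$, where
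\[
c_0=c+1/k,\qquad c_1=c_2=c_3=c.
\]
For $S\subset\omega$ and $t\in2^\omega$ define
\[
h(S,t)=\sup\bigl\{q\in\mathbb R:\ O_i\subset\{(z,x):z\in u,\ \hat x(t)>q\}\text{ for some }i\in S\bigr\},
\]
where $\sup\emptyset=-\infty$. This is monotone in $S$. By $(*)$, we have $h(S,t')\geq h(S,t)-\varepsilon$ whenever $t\res m=t'\res m$. Since the $O_i$ form a base,
\[
h(\tr^x_\gamma(b),t)=\sup\{q:\ b\cdot\|z\in u\text{ and }\hat x_\gamma(t)>q\|\neq0\},
\]
and the same holds with $y$ in place of $x$. Put $\phi^l_n=h(\Phi^{e_l}_n,t_l)$ and $\psi^l_n=h(\Psi^{e_l}_n,t_l)$. By $(*)$ and $(**)$, all these numbers lie in $[-2,2]$.

If $e_l=(\alpha,\beta)\in E$ and $z\in u$, then $\hat x_\alpha(t_l)-\hat y_\beta(t_l)$ is within $\varepsilon$ of $c_l$. As $b^{e_l}_n\leq\|e_l\in E\|$, the last formula for $h$ gives
\[
|\phi^l_n-\psi^l_n-c_l|\leq\varepsilon.
\]
For $n<36k$, Claim 1 gives
\[
\phi^1_{n+1}\geq\phi^0_n-\varepsilon,\quad
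\psi^2_{n+1}\geq\psi^1_n-\varepsilon,\quad
\phi^3_{n+1}\geq\phi^2_n-\varepsilon,\quad
\psi^0_{n+1}\geq\psi^3_n-\varepsilon.
\]
Combining these inequalities, for $n+4\leq36k$ we get
\begin{align*}
\psi^1_{n+1}&\geq\phi^0_n-c_1-2\varepsilon,&
\phi^2_{n+2}&\geq\psi^1_{n+1}+c_2-2\varepsilon,\\
\psi^3_{n+3}&\geq\phi^2_{n+2}-c_3-2\varepsilon,&
\phi^0_{n+4}&\geq\psi^3_{n+3}+c_0-2\varepsilon.
\end{align*}
Adding them yields $\phi^0_{n+4}\geq\phi^0_n+1/k-8\varepsilon=\phi^0_n+1/(2k)$. After $9k$ turns we have $\phi^0_{36k}\geq\phi^0_0+9/2>2$, a contradiction. \done{L5}

By Lemma 4, $B$ is semi-Cohen of uniform density $\kappa$. By Lemmas 2 and 5, it embeds completely into none of the algebras named in the Theorem. \done{T1}

We do not know whether ZFC rules out a semi-Cohen algebra of density $\aleph_2$ into which all others of that density embed completely.

\section{The second example}

The algebra of Theorem 1 refutes Question 1, but it lies far from the Cohen algebras. A counterexample can also be found inside them.

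\begin{theorem}
Let $\kappa\geq\aleph_2$. There is a complete subalgebra of $\C(\kappa)$ of uniform density $\kappa$ which is not isomorphic to $RO(Y)$ for any $Y\in\K$. In particular, it is not the completion of an rc-filtered algebra.
\end{theorem}

\pf Fix pairwise distinct sets $R_\xi\subset\omega$ for $\xi<\omega_1$, each containing $0$.

\begin{definition}
$P$ is the set of triples $p=(n_p,f_p,a_p)$, where $n_p\in\omega$, $f_p$ is a finite partial function from $\kappa$ to ${}^{n_p}\omega$, and $a_p$ is a finite partial function from $\omega_1$ to $\mathcal P(n_p)$. We put $q\leq p$ if
\begin{enumerate}
\item $n_q\geq n_p$, $\dom f_q\supset\dom f_p$ and $\dom a_q\supset\dom a_p$;
\item $f_q(\alpha)\res n_p=f_p(\alpha)$ for $\alpha\in\dom f_p$, and $a_q(\xi)\cap n_p=a_p(\xi)$ for $\xi\in\dom a_p$;
\item $f_q(\alpha)(i)\in R_\xi$ whenever $\alpha\in\dom f_p$, $\xi\in\dom a_p$ and $i\in a_q(\xi)\setminus n_p$.
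\end{enumerate}
\end{definition}

Any condition can be lengthened, by giving its functions the value $0$, and it can be given new coordinates with arbitrary values. So $P$ adds functions $\dot f_\alpha:\omega\to\omega$ and sets $\dot a_\xi\subset\omega$. If $\alpha\in\dom f_p$ and $\xi\in\dom a_p$, then $p$ forces $\dot f_\alpha[\dot a_\xi\setminus n_p]\subset R_\xi$.

We have $|P|=\kappa$. Given $p$ and a set of fewer than $\kappa$ conditions, take an $\alpha$ which occurs in none of these conditions and not in $p$. Some extension of $p$ forces $\dot f_\alpha(0)=0$, but no condition in the given set does. Hence $RO(P)$ has uniform density $\kappa$. It remains to prove two lemmas.

\begin{lemma}
$RO(P)$ embeds completely into $\C(\kappa)$.
\end{lemma}

\begin{lemma}
$RO(P)$ is not isomorphic to $RO(Y)$ for any $Y\in\K$.
\end{lemma}

\noindent\emph{Proof of Lemma 6.} Let $Q$ be the poset whose conditions $d$ consist of a length $n\in\omega$ and
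\begin{enumerate}
\item finite sets $D_i\subset\omega$ with $0\in D_i$, for $i<n$;
\item for finitely many $\alpha<\kappa$, an integer $k_\alpha\leq n$ and a function $g_\alpha\in{}^n\omega$;
\item for finitely many $\xi<\omega_1$, an integer $l_\xi\leq n$ and a set $c_\xi\subset n$.
\end{enumerate}
A stronger condition has at least the same length, keeps the $D_i$, $k_\alpha$ and $l_\xi$, end-extends the $g_\alpha$ and $c_\xi$, and may add new coordinates. So $Q$ is dense in a finite support product of $\kappa$ countable atomless posets, and $RO(Q)\cong\C(\kappa)$.

Let $\Proj(d)$ be the condition $p\in P$ with the same length and the same coordinates as $d$, given by
\[
f_p(\alpha)(i)=\begin{cases}g_\alpha(i)&\text{if }i<k_\alpha\text{ or }g_\alpha(i)\in D_i,\\0&\text{otherwise,}\end{cases}
\qquad
a_p(\xi)=\{i\in c_\xi:i<l_\xi\text{ or }D_i\subset R_\xi\}.
\]
The largest element of $Q$ goes to the largest element of $P$. So the following claim shows that $\Proj$ is a forcing projection, which proves the Lemma.

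\begin{claim}\leavevmode
\begin{enumerate}
\item If $d'\leq d$, then $\Proj(d')\leq\Proj(d)$.
\item If $p'\leq\Proj(d)$, then $p'=\Proj(d')$ for some $d'\leq d$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of the Claim.} Let $n$ be the length of $d$, and call a coordinate \emph{old} if it occurs in $d$.

For (1), put $p'=\Proj(d')$. Only clause (3) of Definition 5 needs checking. Let $\alpha$ and $\xi$ be old, and let $i\in a_{p'}(\xi)\setminus n$. Since $i\geq k_\alpha$ and $i\geq l_\xi$, we have $f_{p'}(\alpha)(i)\in D_i\subset R_\xi$.

For (2), let $d'$ have length $n'=n_{p'}$, and for $n\leq i<n'$ put
\[
D_i=\{0\}\cup\{f_{p'}(\alpha)(i):\alpha\text{ is old}\}.
\]
For old $\alpha$ and $\xi$, extend $g_\alpha$ and $c_\xi$ by copying $f_{p'}(\alpha)$ and $a_{p'}(\xi)$ on the interval $[n,n')$. For the other coordinates of $p'$, put $k_\alpha=l_\xi=n'$, $g_\alpha=f_{p'}(\alpha)$ and $c_\xi=a_{p'}(\xi)$. If $\xi$ is old and $i\in a_{p'}(\xi)\setminus n$, then $D_i\subset R_\xi$, because $p'\leq\Proj(d)$. Hence $\Proj(d')=p'$. \done{C2\ $\square$\,L6}

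\noindent\emph{Proof of Lemma 7.} Suppose otherwise, and identify $RO(P)$ with $RO(Y)$. Let $[p]\subset Y$ be the regular open set corresponding to $p\in P$. As $Y$ is a regular space, for each $p$ we can choose $p^*\leq p$ with $\overline{[p^*]}\subset[p]$.

For $I\subset\kappa$ write $P(I)=\{p\in P:\dom f_p\subset I\}$. There is an $I$ of size $\aleph_1$ such that $P(I)$ is closed under $p\mapsto p^*$. Fix $\alpha\in\kappa\setminus I$. Apply Lemma 1 to the Boolean values $\|\dot f_\alpha(n)=j\|$, indexed by $(n,j)\in\omega\times\omega$. This gives a countable $\mathcal S\subset\mathcal P(\omega\times\omega)$. Choose $\xi<\omega_1$ such that
\[
R_\xi\neq\{j:(n,j)\in S\}\qquad\text{for all }S\in\mathcal S\text{ and }n\in\omega.
\]
Let $p$ be the condition of length $0$ with $\dom f_p=\{\alpha\}$ and $\dom a_p=\{\xi\}$, and put $n=n_{p^*}$. Let $\bar p=(n,f_{p^*}\res I,a_{p^*})$. Extend $\bar p$ to a condition $q$ of length $n+1$ with the same coordinates, by putting $f_q(\gamma)(n)=0$ for all $\gamma$, and $n\in a_q(\eta)$ iff $\eta=\xi$. Then $q^*\leq q\leq\bar p$ and $q^*\in P(I)$. The open sets
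\[
U_0=[p^*]\cap[q^*],\qquad U_1=[p]\cap[q]
\]
satisfy $\overline{U_0}\subset U_1$.

The condition $p$ forces $\dot f_\alpha[\dot a_\xi]\subset R_\xi$, and $q$ forces $n\in\dot a_\xi$. So $(n,j)\in\tr(U_1)$ implies $j\in R_\xi$.

Conversely, let $j\in R_\xi$. Form a condition $s\leq q^*$ of the same length as $q^*$ by adding the coordinates $\gamma\in\dom f_{p^*}\setminus I$. Let $f_s(\gamma)$ extend $f_{p^*}(\gamma)$ by zeros, except that $f_s(\alpha)(n)=j$. We check that $s\leq p^*$. Let $\gamma\in\dom f_{p^*}$, $\eta\in\dom a_{p^*}$ and $i\in a_s(\eta)\setminus n$. If $\gamma\in I$, then $f_s(\gamma)(i)\in R_\eta$ since $q^*\leq\bar p$. If $\gamma\notin I$ and $(\gamma,i)\neq(\alpha,n)$, then $f_s(\gamma)(i)=0\in R_\eta$. If $(\gamma,i)=(\alpha,n)$, then $\eta=\xi$ by the choice of $q$, and $f_s(\gamma)(i)=j\in R_\eta$. Thus $s$ witnesses that $(n,j)\in\tr(U_0)$.

By Lemma 1, some $S\in\mathcal S$ lies between $\tr(U_0)$ and $\tr(U_1)$. For this $S$ we have $\{j:(n,j)\in S\}=R_\xi$, contrary to the choice of $\xi$. \done{L7\ $\square$\,T2}

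\section{The third example}

By Theorem 2, a complete subalgebra of a Cohen algebra need not be the completion of an rc-filtered algebra. The opposite inclusion fails as well. That some semi-Cohen algebra of density $\aleph_2$ embeds into no Cohen algebra is \cite[Theorem 5.2]{BJZ}; the point here is that the example is openly generated.

\begin{theorem}
There is a zero-dimensional openly generated compact space $X$ of weight $\aleph_2$ such that $RO(X)$ embeds completely into no Cohen algebra.
\end{theorem}

\pf Fix uncountable sets $A_\nu\subset\omega_1$, for $\nu<\omega_2$, with pairwise countable intersections.

\begin{definition}
$X$ is the set of triples $(g,c,\langle H_{\nu,n}:\nu<\omega_2,\ n<\omega\rangle)$ such that $g:[\omega_1]^2\to2$, $c:\omega_2\to2$, $H_{\nu,n}\subset A_\nu$, and $g$ has the constant value $c(\nu)$ on $[H_{\nu,n}]^2$.
\end{definition}

This is a closed subspace of a Cantor cube of weight $\aleph_2$, and it maps onto $2^{\omega_2}$. A basic neighborhood of $w=(g,c,H)$ is given by finite sets $F\subset\omega_1$, $D\subset\omega_2$ and an integer $N$. It consists of the triples which agree with $w$ on $g\res[F]^2$, on $c\res D$, and on $H_{\nu,n}\cap F$ for $\nu\in D$ and $n<N$.

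\begin{lemma}
$X$ is openly generated.
\end{lemma}

\pf Let $\Sigma$ be the set of pairs $\sigma=(\delta,J)$ such that $\delta<\omega_1$, $J\subset\omega_2$ is countable, and $A_\nu\cap A_\mu\subset\delta$ for all distinct $\nu,\mu\in J$. Under coordinatewise inclusion, $\Sigma$ is directed and closed under unions of countable chains. Define $X_\sigma$ like $X$, with $\delta$, $J$ and $A_\nu\cap\delta$ in place of $\omega_1$, $\omega_2$ and $A_\nu$. With the restriction maps, these compact metrizable spaces form a continuous inverse system of surjections with limit $X$. It suffices to show that each restriction $X\to X_\sigma$ is open.

Let $O$ be the neighborhood of $w=(g,c,H)$ given by $F,D,N$. Let $w'=(g',c',H')\in X_\sigma$ agree with $w$ on those of the finitely many coordinates fixed by $O$ which are present in $X_\sigma$. We extend $w'$ to a point $(g'',c'',H'')$ of $O$.

Let $c''$ extend $c'\cup c\res D$. Let $H''_{\nu,n}$ be the union of two parts: $H'_{\nu,n}$, if $\nu\in J$, and $H_{\nu,n}\cap F$, if $\nu\in D$ and $n<N$. Let $g''$ extend $g'\cup g\res[F]^2$, subject to
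\[
g''(\{\alpha,\alpha'\})=c'(\nu)\qquad\text{if }\nu\in J,\quad\alpha\in(F\cap A_\nu)\setminus\delta,\quad\alpha'\in\delta\setminus F.
\]
This is consistent, since an ordinal $\alpha\geq\delta$ lies in $A_\nu$ for at most one $\nu\in J$. A pair from $H''_{\nu,n}$ either lies within one of the two parts or is covered by the displayed rule. In each case its color is $c''(\nu)$. \done{L8}

Forcing with $RO(X)$ adds a triple $(g,c,H)$ satisfying the conditions of Definition 6. Two density arguments apply to it. First, $A_\nu=\bigcup_nH_{\nu,n}$. Indeed, given $\alpha\in A_\nu$, we can replace $H_{\nu,N}$ by $\{\alpha\}$ without leaving a neighborhood given by $F,D,N$. Second, $c$ has no infinite subfunction in $V$. Indeed, for $\nu\notin D$ we can make all the sets $H_{\nu,n}$ empty and choose $c(\nu)$ at will.

Suppose that $RO(X)$ is a complete subalgebra of $\C(\lambda)$. Let $G$ be generic for the poset of finite partial functions from $\lambda$ to $2$, and let $(g,c,H)\in V[G]$ be the induced triple. By the countable chain condition, $g\in V[G\res I]$ for some $I\subset\lambda$ in $V$ of size at most $\aleph_1$.

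In $V[G]$ each $A_\nu$ is still uncountable, so some $H_{\nu,n}$ is uncountable. This set meets every homogeneous set of the other color in at most one point. Hence $c(\nu)$ is the unique $i<2$ such that $A_\nu$ is a union of countably many sets on whose pairs $g$ has the value $i$. So $c$ is definable in $V[G]$ from $g$ and $\langle A_\nu:\nu<\omega_2\rangle$. By the weak homogeneity of $\C(\lambda\setminus I)$, it follows that $c\in V[G\res I]$.

Fix a name for $c$ in this smaller forcing. As $G\res I$ has at most $\aleph_1$ elements, a single one of them decides $\aleph_2$ values of that name. So $c$ has an infinite subfunction in $V$, a contradiction. \done{T3}

\end{document}
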